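\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\bl}{{\boldsymbol\lambda}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\KK}{\widetilde{\mathcal K}}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Singular conformally invariant trilinear forms:\\
a short proof of the multiplicity one theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The values of a conformally invariant trilinear form on the sphere at the
monomials in the three squared distances are shown to satisfy a first order
recurrence. This gives a short proof, the same for regular and singular
parameters, of Clerc's theorem: the invariant forms make up a space of
dimension 1 wherever the normalized holomorphic family does not vanish.
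\end{abstract}

\noindent 2020 Mathematics Subject Classification: 22E45, 43A85\\
Key words: conformal invariance, trilinear form, principal series, recurrence
relation.

\section*{Introduction}

Let $S$ be the unit sphere of $E=\mathbb R^n$, where $n\geq 4$, and let
$(\pi_\lambda)_{\lambda\in\C}$ be the scalar principal series of
$G=SO_0(1,n)$, acting on $\mathcal C^\infty(S)$. For
$\bl=(\lambda_1,\lambda_2,\lambda_3)\in\C^3$, write $Tri(\bl)$ for the space of
continuous trilinear forms on $\mathcal C^\infty(S)$ invariant under
$(\pi_{\lambda_1},\pi_{\lambda_2},\pi_{\lambda_3})$. Clerc and \O rsted
\cite{co} constructed an entire family $\KK^\bl\in Tri(\bl)$, by continuing an
integral meromorphically and dividing it by four $\Gamma$ factors. They proved
that $\KK^\bl$ spans $Tri(\bl)$ away from the poles of these factors. Put
\[Z=\{\bl\in\C^3 : \KK^\bl=0\}\ .\]
The subject of this paper is the following theorem of Clerc \cite{c1}.

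\begin{theorem}\label{main}
If $\bl\in\C^3\setminus Z$, then $Tri(\bl)=\C\,\KK^\bl$. In particular
$\dim Tri(\bl)=1$.
\end{theorem}

The proof in \cite{c1} goes through the $G$-orbits in $S\times S\times S$. It
relies on Bruhat's theory, on the residues computed in \cite{bc}, and on a
calculus of transverse symbols, which gives a non-extension result for each of
three types of poles. The forms supported on the diagonal are then counted by
solving, case by case, the linear system of Ovsienko and Redou \cite{or}. The
sequel \cite{c2} treats $\bl\in Z$ by the same techniques.

The proof given here needs none of these steps. An invariant form $T$ is
determined by its \emph{$K$-coefficients} $m(a)$, $a\in\N^3$, which are its
values at the monomials in the three squared distances. One differentiation
shows that $m$ satisfies three linear relations (Proposition \ref{rec}). The
$K$-coefficients of $\KK^\bl$ are products of simple factors. If the one of
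index $c$ is not zero, then none of its factors is zero, and this is exactly
what is required to solve the relations starting from $m(c)$ (Proposition
\ref{uniq}). The argument does not ask whether $\bl$ is a pole, and it does not
use the explicit description of $Z$. That description, and the converse of
Theorem \ref{main}, are recovered in section 4.

Apart from textbook facts, the only result taken for granted is the existence
of the family $\KK^\bl$ (Theorem \ref{family}), which is needed to state
Theorem \ref{main}. In particular the generic uniqueness theorem of \cite{co} is
not used.

Several ideas come from earlier work. The $K$-coefficients are due to Clerc
\cite{c1}, who computed those of $\KK^\bl$ in order to find $Z$, and who used
them in \cite{c2} to prove linear independence. Lemma \ref{coef} and
Proposition \ref{formula} are his, and are reproved below. What is added here
is the recurrence for an \emph{arbitrary} invariant form, and its use for
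uniqueness. Turning an intertwining property into recurrences in the compact
picture is the method of Branson, \'Olafsson and \O rsted \cite{boo}. Frahm and
\O rsted \cite{fo} adapted it to symmetry breaking operators for the pair
$(O(1,n),O(1,n-1))$, and Loke \cite{l} studied trilinear forms for $GL_2$ by
explicit computations on $K$-finite vectors. Those works use $K$-types where we
use monomials. Finally, Case, Lin and Yuan \cite{cly} obtained two-term
recurrences, comparable to \eqref{H} below, for the coefficients of covariant
bi-differential operators written with the ambient Laplacian.

\medskip
\centerline{\bf Summary}
\medskip

{\bf 1. The principal series and the family $\KK^\bl$}

{\bf 2. $K$-analysis of an invariant trilinear form}

{\bf 3. The multiplicity one theorem}

{\bf 4. The zero set $Z$}

\section{The principal series and the family $\KK^\bl$}

Throughout, $\N=\{0,1,2,\dots\}$ and $\rho=\frac{n-1}{2}$. When the indices
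$i,j,k$ occur together, they form a permutation of $1,2,3$.

\subsection{The representations}

The group $G$ acts conformally on $S$, with conformal factor $\kappa(g,x)$, and
\[\pi_\lambda(g)f(x)=\kappa(g^{-1},x)^{\rho+\lambda}f\big(g^{-1}(x)\big)\ .\]
The subgroup $K=SO(n)$ acts by rotations, with $\kappa=1$. Let
$M=S\times S\times S$, with points $(x_1,x_2,x_3)$, and let $\bpi_\bl$ be the
representation $\pi_{\lambda_1}\otimes\pi_{\lambda_2}\otimes\pi_{\lambda_3}$ of
$G$ on $\mathcal C^\infty(M)$. The kernel theorem identifies $Tri(\bl)$ with the
space of distributions $T$ on $M$ such that $T\circ\bpi_\bl(g)=T$ for all
$g\in G$.

For a unit vector $v\in E$, the hyperbolic rotations $g_t\in G$ in the direction
$v$ are given by
\[g_t(x)=\frac{x+\big(\sinh t+(\cosh t-1)\langle v,x\rangle\big)v}
{\cosh t+\langle v,x\rangle\sinh t}\ ,\qquad
\kappa(g_t,x)=\frac1{\cosh t+\langle v,x\rangle\sinh t}\ .\]
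Hence the derivative of $\bpi_\bl(g_t)$ at $t=0$ is the operator
\begin{equation}\label{D}
D_v=-X_v+\sum_{j=1}^3(\rho+\lambda_j)\langle v,x_j\rangle\ ,
\end{equation}
where $X_v$ is the vector field on $M$ whose $j$-th component is
$v-\langle v,x_j\rangle x_j$. Every $T\in Tri(\bl)$ satisfies $T\circ D_v=0$.

\subsection{The holomorphic family}

Attach to $\bl$ the numbers
\[\alpha_i=-\rho-\lambda_i+\lambda_j+\lambda_k,\qquad
\beta_i=\rho+\frac{\alpha_i}{2},\qquad
\beta_0=\beta_1+\beta_2+\beta_3-\rho\ .\]
Then $\rho+\lambda_i=\beta_j+\beta_k$, so that $\bb=(\beta_1,\beta_2,\beta_3)$
is another system of affine coordinates on the parameter space. When the real
parts of the $\alpha_j$ are nonnegative, set
\[\mathcal K^\bl(f)=\int_M |x_2-x_3|^{\alpha_1}|x_3-x_1|^{\alpha_2}
|x_1-x_2|^{\alpha_3}f(x_1,x_2,x_3)\,dx_1\,dx_2\,dx_3\ .\]

\begin{theorem}[{\cite[section 2]{co}}]\label{family}
The distribution
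\[\KK^\bl=\frac{\mathcal K^\bl}
{\Gamma(\beta_0)\Gamma(\beta_1)\Gamma(\beta_2)\Gamma(\beta_3)}\]
extends to an entire distribution-valued function of $\bl$, and
$\KK^\bl\in Tri(\bl)$ for every $\bl\in\C^3$.
\end{theorem}

\section{$K$-analysis of an invariant trilinear form}

\subsection{The $K$-coefficients}

Let $e_1,e_2,e_3$ be the standard basis of $\mathbb Z^3$. For $a\in\N^3$, put
$|a|=a_1+a_2+a_3$ and
\[p_a=u_1^{a_1}u_2^{a_2}u_3^{a_3},\qquad\text{where}\quad
u_i=\frac{|x_j-x_k|^2}{4}=\frac{1-\langle x_j,x_k\rangle}{2}\ .\]
The numbers $T(p_a)$ are called the \emph{$K$-coefficients} of $T$.

\begin{lemma}\label{coef}
If all the $K$-coefficients of $T\in Tri(\bl)$ vanish, then $T=0$.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial on $E\times E\times E$ and let $Q$ be its average over
$K$, so that $T(P)=T(Q)$. As $n\geq4$, any three vectors of $E$ are fixed by
some reflection, and therefore $Q$ is invariant under $O(n)$. By the first
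fundamental theorem for $O(n)$ (see \cite{gw}), $Q$ is a polynomial in the inner
products of $x_1,x_2,x_3$. On $M$ it is thus a linear combination of the $p_a$,
and $T(P)=0$. Polynomials are dense in $\mathcal C^\infty(M)$, so $T=0$.
\end{proof}

\subsection{The recurrence relations}

For $a\in\N^3$, let
\[A_j(a)=\beta_j+a_j,\qquad B_j(a)=\rho+\lambda_j+|a|-a_j,\qquad
C(a)=\beta_0+|a|\ .\]
The argument $a$ is omitted when there is no ambiguity. From the definitions,
\begin{equation}\label{ABC}
B_i=A_j+A_k=C+\rho-A_i,\qquad B_1+B_2+B_3=2C+n-1\ .
\end{equation}

\begin{proposition}\label{rec}
Let $T\in Tri(\bl)$ and $m(a)=T(p_a)$. For every $a\in\N^3$ and every
permutation $i,j,k$,
\begin{align}
C\,m(a)&=B_i\,m(a+e_j)+B_j\,m(a+e_i)\ ,\label{R}\\
B_jB_k\,m(a+e_i)&=A_i\,C\,m(a)\ ,\label{U}\\
A_jB_j\,m(a+e_i)&=A_iB_i\,m(a+e_j)\ ,\label{H}
\end{align}
all the coefficients being evaluated at $a$.
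\end{proposition}

\begin{proof}
For a unit vector $v$, the definition of $X_v$ gives
\[X_v\langle v,x_k\rangle=1-\langle v,x_k\rangle^2,\qquad
X_vu_i=-\langle v,x_j+x_k\rangle\,u_i\ .\]
By \eqref{D} and the Leibniz rule,
\[D_v\big(\langle v,x_k\rangle\,p_a\big)=
\Big(\langle v,x_k\rangle\langle v,B_1x_1+B_2x_2+B_3x_3\rangle
-1+\langle v,x_k\rangle^2\Big)\,p_a\ .\]
Let $v$ run through an orthonormal basis of $E$ and add. Since
$\langle x_k,x_i\rangle=1-2u_j$ and $\langle x_k,x_j\rangle=1-2u_i$, the sum is
\[\big(B_k+B_i(1-2u_j)+B_j(1-2u_i)-(n-1)\big)\,p_a
=2\big(C\,p_a-B_i\,p_{a+e_j}-B_j\,p_{a+e_i}\big)\ .\]
This function is annihilated by $T$, which proves \eqref{R}.

Denote by $R_k$ the relation \eqref{R}, and recall that $B_j+B_k-B_i=2A_i$. The
combination $B_jR_j+B_kR_k-B_iR_i$ reads
\[2A_i\,C\,m(a)=2B_jB_k\,m(a+e_i)\ ,\]
and the combination $B_iR_i-B_jR_j-(B_i-B_j)R_k$ reads
\[0=2A_iB_i\,m(a+e_j)-2A_jB_j\,m(a+e_i)\ .\]
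These are \eqref{U} and \eqref{H}.
\end{proof}

No division has been performed, so the three relations hold for all
$\bl\in\C^3$.

\subsection{The $K$-coefficients of $\KK^\bl$}

Write $(z)_r=z(z+1)\cdots(z+r-1)$, with $(z)_0=1$, and set
\begin{equation}\label{mu}
\mu_\bl(a)=(\beta_0)_{|a|}\ \prod_{j=1}^3
\frac{(\beta_j)_{a_j}}{\Gamma\big(B_j(a)\big)}\ .
\end{equation}
This is an entire function of $\bl$.

\begin{proposition}\label{formula}
There is a constant $\omega_n>0$ such that, for all $\bl\in\C^3$ and
$a\in\N^3$,
\[\KK^\bl(p_a)=\omega_n\,2^{\alpha_1+\alpha_2+\alpha_3}\,\mu_\bl(a)\ .\]
\end{proposition}

This amounts to the known value of the Bernstein--Reznikov integral
\cite{br,d,co,ckop}. For completeness we deduce it from \eqref{U}, by the
classical method for beta integrals: a recurrence followed by a passage to the
limit (compare \cite{a}).

\begin{proof}
Both sides are entire, so we may assume that the $\beta_j$ are real and
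$\geq\rho$ for $j=1,2,3$. Let
\[J(\bb)=\int_M\ \prod_{j=1}^3u_j^{\beta_j-\rho}\,dx_1\,dx_2\,dx_3,\qquad
\gamma(\bb)=\frac{\Gamma(\beta_0)\Gamma(\beta_1)\Gamma(\beta_2)\Gamma(\beta_3)}
{\Gamma(\beta_1+\beta_2)\Gamma(\beta_2+\beta_3)\Gamma(\beta_3+\beta_1)}\ .\]
As $\mathcal K^\bl(p_a)=2^{\alpha_1+\alpha_2+\alpha_3}J(\bb+a)$, it suffices to
show that $J/\gamma$ is constant. Relation \eqref{U} for $T=\mathcal K^\bl$ and
$a=0$ is
\[(\beta_i+\beta_j)(\beta_i+\beta_k)\,J(\bb+e_i)=\beta_i\beta_0\,J(\bb)\ ,\]
and $\gamma$ obeys the same relation. So $J/\gamma$ has the periods
$e_1,e_2,e_3$.

For $N\in\N$, let $\bb_N=\bb+(N,N,N)$ and $\bb'_N=(\rho+N,\rho+N,\rho+N)$, and
put $h=\beta_1+\beta_2+\beta_3-3\rho$. The quotient $J(\bb_N)/J(\bb'_N)$ is the
mean of the continuous function $\prod u_j^{\beta_j-\rho}$ for the probability
measure on $M$ with density proportional to $(u_1u_2u_3)^N$. As $N\to\infty$,
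these measures concentrate on the set where $u_1u_2u_3$ is maximal. Since
\[4(u_1+u_2+u_3)=9-|x_1+x_2+x_3|^2\ ,\]
the arithmetic-geometric mean inequality shows that this is the (nonempty) set
where $u_1=u_2=u_3=\frac34$. So the quotient tends to $(3/4)^h$. By Stirling's
formula, also
\[\frac{\gamma(\bb_N)}{\gamma(\bb'_N)}\sim\frac{(3N)^hN^h}{(2N)^{2h}}
=\Big(\frac34\Big)^h\ .\]
By periodicity, $J/\gamma$ takes the same value at $\bb$ as at
$(\rho,\rho,\rho)$.
\end{proof}

\section{The multiplicity one theorem}

\begin{proposition}\label{uniq}
Let $\bl\in\C^3$ and $c\in\N^3$ be such that $\mu_\bl(c)\neq0$. If
$T\in Tri(\bl)$ and $T(p_c)=0$, then $T=0$.
\end{proposition}

\begin{proof}
By \eqref{mu}, the assumption says that $B_j(c)\notin-\N$ and
$(\beta_j)_{c_j}\neq0$ for each $j$, and that $(\beta_0)_{|c|}\neq0$.
Consequently, for $a\in\N^3$,
\begin{align}
B_j(a)&\neq0\quad\text{if}\quad|a|-a_j\geq|c|-c_j\ ,\label{nB}\\
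A_j(a)&\neq0\quad\text{if}\quad a_j<c_j\ ,\label{nA}\\
C(a)&\neq0\quad\text{if}\quad|a|<|c|\ .\label{nC}
\end{align}
Let $m(a)=T(p_a)$. By Lemma \ref{coef}, it is enough to prove that $m$ vanishes
identically.

\medskip
{\bf Step 1.} \emph{$m(a)=0$ for $a\in c+\N^3$.}

For such an $a$, no $B_j(a)$ vanishes, by \eqref{nB}. So \eqref{U} shows that
$m(a)=0$ implies $m(a+e_i)=0$ for $i=1,2,3$. The claim follows from $m(c)=0$.

\medskip
{\bf Step 2.} \emph{$m(a)=0$ for $|a|\geq|c|$.}

Use induction on $\delta(a)=\sum_j\max(c_j-a_j,0)$, the case $\delta(a)=0$ being
Step 1. If $\delta(a)>0$, choose $j$ with $a_j<c_j$. As $|a|\geq|c|$, there is
also an $i$ with $a_i>c_i$. The point $a'=a-e_i$ of $\N^3$ satisfies
\[a'_j<c_j,\qquad |a'|-a'_j=|a|-(a_j+1)\geq|c|-c_j\ ,\]
so that $A_j(a')B_j(a')\neq0$ by \eqref{nB} and \eqref{nA}. Relation \eqref{H}
at $a'$ then expresses $m(a)$ as a multiple of $m(a'+e_j)$. The latter is $0$,
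because $|a'+e_j|=|a|$ and $\delta(a'+e_j)=\delta(a)-1$.

\medskip
{\bf Step 3.} \emph{$m(a)=0$ for $|a|<|c|$.}

By \eqref{R} and \eqref{nC}, $m(a)$ is a linear combination of $m(a+e_1)$ and
$m(a+e_2)$. Conclude from Step 2 by descending induction on $|a|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bl\notin Z$. By Lemma \ref{coef}, $\KK^\bl(p_c)\neq0$ for some $c$, and
then $\mu_\bl(c)\neq0$ by Proposition \ref{formula}. By Proposition \ref{uniq},
the linear form $T\mapsto T(p_c)$ is injective on $Tri(\bl)$. Hence the nonzero
element $\KK^\bl$ spans $Tri(\bl)$.
\end{proof}

\section{The zero set $Z$}

The proof of Theorem \ref{main} is complete. This section makes its hypothesis
explicit and shows that it cannot be weakened. Both results are in \cite{c1}.

\subsection{Description of $Z$}

\begin{theorem}\label{Z}
The point $\bl$ lies in $Z$ if and only if at least one of the following holds:
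\smallskip

$i)$ two of $\alpha_1,\alpha_2,\alpha_3$ belong to $-(n-1)-2\N$;
\smallskip

$ii)$ $\alpha_1+\alpha_2+\alpha_3\in-2(n-1)-2\N$, and $\alpha_j\in2\N$ for some
$j$.
\end{theorem}

\begin{proof}
By Lemma \ref{coef} and Proposition \ref{formula}, $\bl\in Z$ if and only if
$\mu_\bl\equiv0$. Condition $i)$ means that two of $\beta_1,\beta_2,\beta_3$ are
in $-\N$. Condition $ii)$ means that $\beta_0\in-\N$ and $\rho-\beta_j\in-\N$
for some $j\in\{1,2,3\}$.

Sufficiency is seen as in \cite{c1}. Suppose that $\mu_\bl(a)\neq0$. Under $i)$,
say with $\beta_1,\beta_2\in-\N$, the nonvanishing of $(\beta_1)_{a_1}$ and
$(\beta_2)_{a_2}$ forces $A_1,A_2\in-\N$, hence $B_3=A_1+A_2\in-\N$. Under
$ii)$, the nonvanishing of $(\beta_0)_{|a|}$ forces $C\in-\N$, hence
$B_j=C+(\rho-\beta_j)-a_j\in-\N$. Either way a factor $1/\Gamma$ in \eqref{mu}
vanishes, a contradiction.

Now suppose that $i)$ and $ii)$ both fail. Number the indices so that
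$\beta_1,\beta_2\notin-\N$. If $\beta_0\notin-\N$, then $\mu_\bl(N,N,0)\neq0$
for large $N$. So let $\beta_0=-l$ with $l\in\N$. Then $\rho-\beta_j\notin-\N$
for $j=1,2,3$. When $|c|=l$, \eqref{ABC} gives $B_j(c)=\rho-\beta_j-c_j$, and
therefore
\[\mu_\bl(c)=l!\ \prod_{j=1}^3
\frac{(\beta_j)_{c_j}\,(\beta_j+1-\rho)_{c_j}}{\Gamma(\rho-\beta_j)}\ .\]
Let $r_j$ be the least element of $\N\cap\{-\beta_j,\ \rho-1-\beta_j\}$, with
$r_j=\infty$ if this set is empty. The product is nonzero as soon as
$c_j\leq r_j$ for all $j$, so it remains to check that $r_1+r_2+r_3\geq l$. We
may assume that the $r_j$ are finite. Then $r_1=\rho-1-\beta_1$,
$r_2=\rho-1-\beta_2$ and $r_3\geq-\beta_3$. As $\rho\geq\frac32$,
\[r_1+r_2+r_3\geq2\rho-2-(\beta_0+\rho)=l+\rho-2\geq l-\tfrac12\ ,\]
and the left hand side is an integer.
\end{proof}

\subsection{Final remarks}

The next statement is attributed in \cite{c1} to T. Oshima. We follow his idea
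of taking limits in the holomorphic family.

\begin{theorem}
If $\bl\in Z$, then $\dim Tri(\bl)\geq2$.
\end{theorem}

\begin{proof}
Fix $c\in\N^3$. One of the factors of $\mu_\bl(c)$ in \eqref{mu} vanishes at
$\bl$. Each factor is a function of a single affine form, so this one vanishes
on a plane through $\bl$. By Theorem \ref{Z}, $Z$ is a countable union of lines.
The plane therefore contains a line $t\mapsto\bl(t)$, with $\bl(0)=\bl$, which
is not contained in $Z$. Let $t^rT$ be the first nonzero term in the Taylor
series of $\KK^{\bl(t)}$. Then $T(p_c)=0$. Divide the identity
\[\KK^{\bl(t)}\big(\bpi_{\bl(t)}(g)f\big)=\KK^{\bl(t)}(f)\]
by $t^r$ and let $t\to0$. Since $\bpi_{\bl(t)}(g)f\to\bpi_\bl(g)f$ in
$\mathcal C^\infty(M)$, the Banach--Steinhaus theorem gives $T\in Tri(\bl)$.

So for every $c$, some nonzero element of $Tri(\bl)$ vanishes at $p_c$. In view
of Lemma \ref{coef}, $Tri(\bl)$ has neither dimension $0$ nor dimension $1$.
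\end{proof}

\noindent{\bf Remark.} In the proof of Theorem \ref{main}, the continuity of $T$
serves only in the last sentence of the proof of Lemma \ref{coef}. Thus, for
$\bl\notin Z$, any linear form on the polynomial functions on $M$ which is
invariant under $K$ and annihilates the images of the operators $D_v$ is a
multiple of $\KK^\bl$. In other words, for these $\bl$, the invariant trilinear
forms on the underlying Harish-Chandra modules are automatically continuous.

\end{document}
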